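\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T^2}
\newcommand{\Homeo}{\mathrm{Homeo}_0(\T)}
\newcommand{\AK}{\overline{\mathcal O}^{\infty}(\T)}
\newcommand{\AKm}{\overline{\mathcal O_\mu}^{\infty}(\T)}
\newcommand{\Hs}{\mathcal H_{\mathrm{sym}}}
\newcommand{\GL}{\mathrm{GL}(2,\Z)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
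\DeclareMathOperator{\As}{As}

\title{Generalized rotation sets of torus pseudo-rotations:\\ point symmetry and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every generalized rotation set of a torus pseudo-rotation is point-symmetric, and we determine exactly the generalized rotation sets of a generic element of the Anosov--Katok class. We also show that a family of homothety types is the family of generalized rotation sets of some pseudo-rotation if and only if it is a compact connected family of point-symmetric convex types. The symmetry comes from a uniform estimate: the asymmetry of the rotation set is a quasi-morphism on $\Homeo$.
\end{abstract}

\section{Introduction}

Generalized rotation sets were introduced by Guih\'eneuf and Militon \cite{GM}, under the name of good limit values, to classify the actions of torus homeomorphisms on the fine curve graph. They record the shape into which a homeomorphism spreads a fundamental domain, however slowly it does so. Let $f\in\Homeo$ be a homeomorphism of $\T=\R^2/\Z^2$ isotopic to the identity, and let $\tilde f$ be a lift. Put $D=[0,1]^2$ and fix $\tilde x_0\in D$.

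\begin{definition}\label{def:grs}
A \emph{generalized rotation set} of $f$ is a Hausdorff limit of the sets
\[
\Gamma_n(f)=\frac{\tilde f^{n}(D)-\tilde f^{n}(\tilde x_0)}{\diam \tilde f^{n}(D)}
\]
along a sequence of positive integers $n$ for which $\diam\tilde f^n(D)\to\infty$.
\end{definition}

Such a set is compact and convex, has diameter $1$ and contains the origin. If the rotation set $\rho(\tilde f)=\lim \tilde f^n(D)/n$ is not a point, all generalized rotation sets are homothetic to it. So the notion carries new information only for \emph{pseudo-rotations}, whose rotation set is a point.

The Anosov--Katok class $\AK$ is the $C^\infty$ closure of the set of smooth conjugates of translations. Using only area-preserving conjugacies gives the class $\AKm$. Einabadi \cite[Theorem B]{E} proved that a Baire generic element of either class has generalized rotation sets of every point-symmetric compact convex homothety type, and left open whether other types can occur. We show that they cannot. We also show that the origin can be placed anywhere in the set.

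\begin{theoremalph}\label{thm:A}
If $f$ is a pseudo-rotation or belongs to $\AK$, then all its generalized rotation sets are point-symmetric. The generalized rotation sets of a generic element of $\AK$, or of $\AKm$, are exactly the point-symmetric compact convex sets of diameter $1$ which contain the origin.
\end{theoremalph}

Guih\'eneuf and Militon asked for a classification of the possible families of generalized rotation sets \cite[Introduction, Question 4]{GM}. We give it for pseudo-rotations, up to translation of the sets. Let $\Hs$ be the space of compact convex sets of diameter $1$ which are symmetric about the origin. It is compact for the Hausdorff distance $d_H$. For a pseudo-rotation $f$, let $\mathcal S(f)\subseteq\Hs$ be the family obtained by centring its generalized rotation sets at the origin.

\begin{theoremalph}\label{thm:B}
A subset of $\Hs$ equals $\mathcal S(f)$ for some pseudo-rotation $f$ if and only if it is compact and connected (possibly empty). In that case $f$ can be chosen in $\AKm$.
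\end{theoremalph}

For instance, there is a smooth pseudo-rotation whose generalized rotation sets are all round discs.

The symmetry is already present before passing to the limit, with an error independent of the map and of the time. Sums and differences of sets are taken in the sense of Minkowski.

\begin{theoremalph}\label{thm:C}
There is an absolute constant $C$ such that, for every $f\in\Homeo$, the set $\tilde f(D)-\rho(\tilde f)$ is within Hausdorff distance $C$ of a point-symmetric compact convex set. If $\rho(\tilde f)$ is point-symmetric, in particular if it has empty interior, the same is true of $\tilde f^n(D)$ for every $n$.
\end{theoremalph}

The reason for this is algebraic. For a non-empty compact $X\subset\R^2$, let $s_X(\xi)=\max_{x\in X}\langle\xi,x\rangle$ be its support function, and define its \emph{asymmetry} by
\[
\As(X)=\sum_{\xi\in\{(1,0),\,(0,1),\,(-1,-1)\}}\big(s_X(\xi)-s_X(-\xi)\big).
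\]
This number is invariant under translations, additive under Minkowski sums, and satisfies $\As(-X)=-\As(X)$.

\begin{theoremalph}\label{thm:D}
The map $f\mapsto\As(\rho(\tilde f))$ is a homogeneous quasi-morphism on $\Homeo$.
\end{theoremalph}

This quasi-morphism is not zero. The triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$ has asymmetry $1$ and is a rotation set \cite{Kw}.

\subsection{Context and methods}

The fine curve graph was introduced by Bowden, Hensel and Webb \cite{BHW}, who used it to construct quasi-morphisms on $\Homeo$. An element of this group acts hyperbolically on the graph exactly when its rotation set has non-empty interior \cite{BHMMW}. The result closest to Theorem~\ref{thm:D} is due to Hensel and Le Roux \cite[Theorem 3]{HL}: a homeomorphism whose rotation set is not point-symmetric has positive stable commutator length. Their proof goes through a metric WPD property and the Bestvina--Fujiwara construction \cite{BF}, and concerns hyperbolic elements. Theorem~\ref{thm:D} gives an explicit quasi-morphism, and Corollary~\ref{cor:comm} is a quantitative form of their result. The uniformity of our estimate is what allows us to apply it to pseudo-rotations.

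Our proofs use only plane topology. We attach to a homeomorphism a path of convex shapes, by watching the image of a growing disc, and show that these paths behave like geodesics in a tree. Theorem~\ref{thm:D} then follows from the usual cancellation argument on a tripod. Two classical ideas enter the proof: the Sturm--Hurwitz argument for counting sign changes, and the surgery between lifts of hypersurfaces to a cyclic cover, as used by Kakimizu \cite{Ka}.

The existence statements use approximation by conjugation \cite{AK} and its Baire category version \cite{FH,KK}. The idea of composing one shear for each pair of sides of a symmetric polygon is taken from \cite{E}. We use different shears, whose displacement sets can be computed exactly.

\subsection{Outline}

Theorems \ref{thm:C} and \ref{thm:D} are proved in Section~\ref{sec:sym}. They rest on Propositions \ref{prop:tripod} and \ref{prop:reverse}, whose proofs occupy the end of that section. Theorem~\ref{thm:A} is proved in Section~\ref{sec:generic}, and Theorem~\ref{thm:B} in Section~\ref{sec:families}.

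\section{Point symmetry of displacement sets}\label{sec:sym}

\subsection{Definitions and notations}

Let $G$ be the group of homeomorphisms of $\R^2$ commuting with the integer translations, that is, the group of lifts of elements of $\Homeo$. We write $e_1,e_2$ for the standard basis and $R_\theta$ for the translation by $\theta$.

\subsubsection{Displacement sets}

For $g\in G$ put
\[
K(g)=\conv\{g(x)-x\mid x\in\R^2\}.
\]
Then $K(g^{-1})=-K(g)$ and $K(gh)\subseteq K(g)+K(h)$. For $A\in\GL$ we have $K(AgA^{-1})=AK(g)$.

We use two results of Misiurewicz and Ziemian \cite{MZ}. First, $K(g^n)/n$ converges to the compact convex set $\rho(g)$. Second, every point of $\conv g(D)$ is within $\sqrt2$ of $g(D)$ \cite[Lemma 3.3]{MZ}. The second result gives
\begin{equation}\label{eq:MZ}
d_H\big(K(g),g(D)\big)\le5,\qquad d_H\big(K(g),\{g(x)-x\mid x\in\R^2\}\big)\le 5.
\end{equation}

\subsubsection{Shapes}

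A \emph{set of directions} is a finite set $\Xi=-\Xi$ of unit vectors, each proportional to an integer vector, which contains $e_1$ and $e_2$. Fix such a set. \emph{The constants implied by the notation $O(\cdot)$ depend only on $\Xi$.}

Let $X\subset\R^2$ be compact and non-empty. In the Euclidean space $\R^\Xi$ write
\[
s_X|_\Xi=\sigma(X)+\langle c(X),\cdot\,\rangle,
\]
where $\sigma(X)$ is orthogonal to the restrictions of all linear forms. We call $\sigma(X)$ the \emph{shape} of $X$. Its mean value over $\Xi$ is the \emph{size} $W(X)$, which is also the mean value of $s_X$. The size is comparable to the diameter.

The shape depends only on $\conv X$ up to translation. It is additive under Minkowski sums and Lipschitz for $d_H$. Writing $\check\delta(\xi)=\delta(-\xi)$, we have $\sigma(-X)=\check\sigma(X)$.

If $X$ lies in the $r$-neighbourhood of a translate $Y'$ of $\conv Y$, then $s_{Y'}-s_X+r$ is non-negative on $\Xi$, with mean $W(Y)-W(X)+r$. Therefore
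\begin{equation}\label{eq:nested}
\sigma(Y)=\sigma(X)+O\big(r+|W(Y)-W(X)|\big).
\end{equation}

For $g,h\in G$ put
\[
\ell(g)=W(K(g)),\qquad (g\,|\,h)=\tfrac12\big(\ell(g)+\ell(h)-\ell(h^{-1}g)\big).
\]
The function $\ell$ is subadditive and $\ell(g^{-1})=\ell(g)$. Hence $(g|h)=(h|g)$ and $0\le (g|h)\le\min(\ell(g),\ell(h))$.

\subsubsection{Profiles}

For each $\xi\in\Xi$ choose $A_\xi\in\GL$ with $A_\xi e_2\perp\xi$, and put $D_\xi=A_\xi D$. Let $B$ be a closed disc centred at the origin which contains $[-1,1]^2$ and all the $D_\xi$. A \emph{piece} is a non-empty compact path-connected subset of $B$.

For $y\in D$, the vector $g(y)-y$ is a convex combination of the points $g(y-v)$ with $v\in\{0,1\}^2$. So
\begin{equation}\label{eq:B}
K(g)\subseteq\conv g(B)\subseteq K(g)+B.
\end{equation}

\begin{definition}
The \emph{profile} of $g\in G$ is the map $\sigma_g:[0,W(gB)]\to\R^\Xi$ defined by
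\[
\sigma_g\big(W(g(\lambda B))\big)=\sigma\big(g(\lambda B)\big),\qquad 0\le\lambda\le1.
\]
\end{definition}

By \eqref{eq:nested}, the profile is well defined and Lipschitz with constant $O(1)$. By \eqref{eq:B}, its domain contains $[0,\ell(g)]$, and
\begin{equation}\label{eq:ends}
\sigma_g(0)=0,\qquad \sigma_g(\ell(g))=\sigma(K(g))+O(1).
\end{equation}

\subsection{Two properties of profiles, and the proofs of Theorems \ref{thm:C} and \ref{thm:D}}

The first property says that two profiles agree for as long as the corresponding maps cancel. The second says that the profile of the inverse is the profile read backwards.

\begin{proposition}\label{prop:tripod}
If $g,h\in G$ and $0\le t\le(g|h)$, then $\sigma_g(t)=\sigma_h(t)+O(1)$.
\end{proposition}

\begin{proposition}\label{prop:reverse}
If $g\in G$ and $t,t'\ge0$ satisfy $t+t'=\ell(g)$, then
\[
\sigma(K(g))=\sigma_g(t)+\check\sigma_{g^{-1}}(t')+O(1).
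\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Given $g,h\in G$, put $t_1=(g|gh)$, $t_2=(g^{-1}|h)$ and $t_3=(h^{-1}|(gh)^{-1})$. Then
\[
t_1+t_2=\ell(g),\qquad t_2+t_3=\ell(h),\qquad t_1+t_3=\ell(gh).
\]
For any set of directions, the two propositions give
\begin{align}
\sigma(K(g))&=\sigma_g(t_1)+\check\sigma_h(t_2)+O(1),\notag\\
\sigma(K(h))&=\sigma_h(t_2)+\check\sigma_{h^{-1}}(t_3)+O(1),\notag\\
\sigma(K(gh))&=\sigma_g(t_1)+\check\sigma_{h^{-1}}(t_3)+O(1).\label{eq:product}
\end{align}
So $\sigma(K(g))+\sigma(K(h))-\sigma(K(gh))$ is within $O(1)$ of the even function $\sigma_h(t_2)+\check\sigma_h(t_2)$.

Now take $\Xi=\{\pm e_1,\pm e_2,\pm(e_1+e_2)/\sqrt2\}$. Then $\As(X)$ is the value at $\sigma(X)$ of a fixed linear form which vanishes on even functions. Thus there is an absolute constant $\Delta$ such that
\[
|\As(K(gh))-\As(K(g))-\As(K(h))|\le\Delta .
\]
It follows that $|\As(K(g^n))-n\As(K(g))|\le n\Delta$. Dividing by $n$ and passing to the limit,
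\begin{equation}\label{eq:homog}
|\As(\rho(g))-\As(K(g))|\le\Delta.
\end{equation}
Hence $g\mapsto\As(\rho(g))$ is a quasi-morphism of defect at most $4\Delta$. It is homogeneous because $\rho(g^n)=n\rho(g)$ for $n\in\Z$. It does not depend on the choice of lift, so it descends to $\Homeo$.
\end{proof}

To pass from three directions to all of them, we change the basis of the lattice.

\begin{lemma}\label{lem:farey}
Let $M$ be a compact convex set with $|\As(AM)|\le\delta$ for all $A\in\GL$. Then $M$ is within Hausdorff distance $\delta$ of a point-symmetric compact convex set.
\end{lemma}

\begin{proof}
Put $\psi(\xi)=s_M(\xi)-s_M(-\xi)$. After translating $M$, we may assume $\psi(e_1)=\psi(e_2)=0$. The hypothesis says that $|\psi(\xi+\eta)-\psi(\xi)-\psi(\eta)|\le\delta$ for every basis $(\xi,\eta)$ of $\Z^2$.

Every primitive vector other than $\pm e_1,\pm e_2$ is the sum of the two vectors of a basis lying in the same closed quadrant. By induction, $|\psi(m,n)|\le\delta(|m|+|n|-1)$ for every primitive vector $(m,n)$. By homogeneity and continuity, $|\psi|\le\sqrt2\,\delta$ on the unit circle. The support functions of $M$ and $\frac12(M-M)$ differ by $\psi/2$, which proves the lemma.
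\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $g=\tilde f$. Applying \eqref{eq:homog} to all the maps $AgA^{-1}$, we see that $M=K(g)-\rho(g)$ satisfies the hypothesis of Lemma~\ref{lem:farey} with $\delta=\Delta$. If $\rho(g)$ is point-symmetric, then $\As(A\rho(g^n))=0$ for all $A$ and $n$, so $M=K(g^n)$ satisfies it too. By \eqref{eq:MZ}, the theorem holds with $C=\Delta+5$.
\end{proof}

\begin{corollary}\label{cor:comm}
The rotation set of a product of $k$ commutators in $\Homeo$ is within Hausdorff distance $8k\Delta$ of a point-symmetric compact convex set.
\end{corollary}

\begin{proof}
A homogeneous quasi-morphism of defect at most $4\Delta$ is bounded by $8k\Delta$ on products of $k$ commutators. Conjugation by $\GL$ preserves the set of such products, so Lemma~\ref{lem:farey} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tripod}}

Two connected sets with the same size and different shapes have to cross when their centres are close.

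\begin{lemma}\label{lem:cross}
For each $R>0$ there is $C_R$, depending only on $R$ and $\Xi$, with the following property. Let $X,Y$ be compact path-connected sets with $W(X)=W(Y)$ and $\|\sigma(X)-\sigma(Y)\|\ge C_R$. Then $X$ meets $Y+v$ for every $v\in\R^2$ within distance $R$ of $c(X)-c(Y)$.
\end{lemma}

\begin{proof}
Let $V\subset\R^\Xi$ be the orthogonal complement of the affine functions. A non-zero $\delta\in V$ has strictly alternating signs at four points of $\Xi$, taken in cyclic order. Otherwise a line would strictly separate $\{\delta>0\}$ from $\{\delta<0\}$, and some affine function would have positive scalar product with $\delta$. By compactness of the unit sphere of $V$, there is $\kappa>0$ such that the four points can always be chosen with $|\delta|\ge\kappa\|\delta\|$ at each of them.

Take $C_R>R/\kappa$, and apply this to $\delta=\sigma(X)-\sigma(Y)\in V$. Put $Y'=Y+v$. Since $s_X-s_{Y'}$ differs from $\delta$ by at most $R$ on $\Xi$, there are $\xi_1,\dots,\xi_4$ in cyclic order at which it has the signs $+,-,+,-$.

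Let $x_j$ maximize $\langle\xi_j,\cdot\,\rangle$ on $X\cup Y'$. Then $x_1,x_3\in X$ and $x_2,x_4\in Y'$. The nearest-point projection onto $\conv(X\cup Y')$ sends the ray $r_j=x_j+\R_{\ge0}\,\xi_j$ to $x_j$. So if $X$ and $Y'$ were disjoint, the sets $X\cup r_1\cup r_3$ and $Y'\cup r_2\cup r_4$ would be disjoint. In a large disc they would contain disjoint paths joining two linked pairs of boundary points, which is impossible.
\end{proof}

As a first consequence, the profile describes the images of all pieces.

\begin{lemma}\label{lem:pieces}
For every $g\in G$ and every piece $Y$, we have $\sigma(gY)=\sigma_g(W(gY))+O(1)$.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $W(g(\lambda B))=W(gY)$. The sets $gY$ and $g(\lambda B)+v$ are disjoint for all $v\in\Z^2\setminus2B$. There is $R$, depending only on $\Xi$, such that every disc of radius $R$ contains such a $v$. By Lemma~\ref{lem:cross}, the two shapes differ by less than $C_R$.
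\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tripod}]
Let $0\le t\le(g|h)$. We show that if $\|\sigma_g(t)-\sigma_h(t)\|$ exceeds a suitable constant depending on $\Xi$, then $t\ge(g|h)-O(1)$. This is enough, because the profiles are Lipschitz and agree at $0$.

Fix $\xi\in\Xi$, and choose a point of $B$ at which $\langle\xi,g(\cdot)\rangle$ is maximal. Shrinking $B$ homothetically towards this point, we find a piece $Y$ with
\[
W(gY)=t,\qquad s_{gY}(\xi)=s_{gB}(\xi)\ge s_{K(g)}(\xi).
\]
In the same way there is a piece $Y'$ with $W(hY')=t$ and $s_{hY'}(-\xi)\ge s_{K(h)}(-\xi)$.

By Lemma~\ref{lem:pieces}, the shapes of $gY$ and $hY'$ are $\sigma_g(t)$ and $\sigma_h(t)$ up to $O(1)$. If our constant is large enough, Lemma~\ref{lem:cross} gives $v\in\Z^2$ within distance $1$ of $c(gY)-c(hY')$ such that $gY$ meets $hY'+v$. Then $h^{-1}g$ sends a point of $B$ into $B+v$, so $v$ is within $O(1)$ of $K(h^{-1}g)$. Consequently
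\begin{align*}
s_{K(h^{-1}g)}(\xi)&\ge\langle c(gY),\xi\rangle+\langle c(hY'),-\xi\rangle-O(1)\\
&\ge s_{K(g)}(\xi)-\sigma_g(t)(\xi)+s_{K(h)}(-\xi)-\sigma_h(t)(-\xi)-O(1).
\end{align*}
Averaging over $\xi\in\Xi$ gives $\ell(h^{-1}g)\ge\ell(g)+\ell(h)-2t-O(1)$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reverse}}

The key point is that an inequality between widths in a single direction forces an inclusion, and so controls all directions. Let $w(X)=s_X(e_1)+s_X(-e_1)$ be the horizontal width. Write $E\lesssim F$ if $E$ lies in the $C_0$-neighbourhood of a translate of $\conv F$, for an absolute constant $C_0$ that may change from one occurrence to the next.

\begin{lemma}\label{lem:inclusion}
Let $g\in G$, and let $X,Y$ be non-empty compact path-connected subsets of $(0,1)^2$. If
\[
w(gY)+w(g^{-1}X)\ge w(K(g))+10,
\]
then $K(g)\lesssim gY-g^{-1}X$.
\end{lemma}

\begin{proof}
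We first make the situation symmetric. Put $r_a=w(gY)-4$ and $r_b=w(g^{-1}X)-4$. Both $w(gY)$ and $w(g^{-1}X)$ are at most $w(K(g))+1$, so $r_a,r_b\ge5$. Also $r_a+r_b\ge w(K(g))+2$.

Let $a=g+ne_1$ with $n\in\Z$, let $b$ be the identity, and let $u_a,u_b:\R^2\to\R$ be their first coordinates. We can choose $n$ so that everywhere
\begin{equation}\label{eq:range}
u_a-u_b\le r_a,\qquad u_b-u_a\le r_b.
\end{equation}
Put $X'=g^{-1}X$ and $K=\conv\{a(x)-b(x)\mid x\in\R^2\}$, which is a translate of $K(g)$. We must show that $K\lesssim aY-bX'$.

We use only the following properties of $Y$. It is disjoint from its non-trivial integer translates and from $\{u_b\in\Z\}$, the diameter of $bY$ is at most $\sqrt2$, and $w(aY)=r_a+4$. The set $X'$ has the same properties with $a$ and $b$ exchanged.

\medskip
\noindent\emph{Step 1: an intermediate curve.}
Add to the annulus $\R^2/\Z e_2$ its right end, to obtain a plane. Together with this end, the sets $\{u_a>0\}$ and $\{u_b>0\}$ define two Jordan domains in that plane. By a theorem of Ker\'ekj\'art\'o, every component of the intersection of two Jordan domains in the plane is a Jordan domain \cite[Proposition 2.4]{CK}.

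Let $\Omega$ be the component containing the right end. Its boundary is an essential simple closed curve of the annulus, which lifts to a topological line $\gamma\subset\R^2$ invariant under translation by $e_2$. On $\gamma$, both $u_a$ and $u_b$ are non-negative and at least one of them vanishes. So by \eqref{eq:range},
\[
\gamma\subset\{0\le u_a\le r_a\}\cap\{0\le u_b\le r_b\}.
\]
Translation by $e_1$ maps $\overline\Omega$ to a connected set which contains the right end and lies in both Jordan domains, hence into $\Omega$. Thus $\gamma$ and $\gamma+e_1$ bound an open strip $\Sigma$, and the translates of $\overline\Sigma$ by $\Z e_1$ cover $\R^2$.

Fix a subarc $\hat\gamma$ of $\gamma$ joining a point to its translate by $e_2$. The roles of $a$ and $b$ in this step are the same.

\medskip
\noindent\emph{Step 2: there is a vertical segment $I_a$, possibly a point, such that}
\begin{equation}\label{eq:Ia}
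a\hat\gamma+I_a\lesssim aY\qquad\text{\emph{and}}\qquad K\lesssim aY-(b\hat\gamma+I_a).
\end{equation}
Put $R=r_a+2$. Since $w(aY)=R+2$, after replacing $Y$ by an integer translate we may find an arc $Y_0\subseteq Y$ going from $\{u_a=0\}$ to $\{u_a=R\}$, with its interior in $\{0<u_a<R\}$. For $i=0,1$, let $p_i$ be the last point of $Y_0$ on $\{u_a=i\}$, and let $Y_i$ be the part of $Y_0$ from $p_i$ onwards.

The arcs $Y_i+me_2$, for $m\in\Z$, are pairwise disjoint and cut the strip $\{i\le u_a\le R\}$ into cells. Let $E_i$ be the closed cell between $Y_i$ and $Y_i+e_2$. The disc $aE_i$ is bounded by $aY_i$, $aY_i+e_2$ and two vertical unit segments, so
\[
aE_i\subseteq\conv(aY)+[0,e_2].
\]
The line $\gamma+ie_1$ lies in the same strip, and in $\{u_a=i\}\cup\{u_b=i\}$. As $Y$ misses $\{u_b=i\}$, this line can meet $Y_i+me_2$ only at $p_i+me_2$. It does meet these arcs, since it is connected and invariant under $e_2$. Hence its subarc $\gamma_i$ from $p_i$ to $p_i+e_2$ lies in $E_i$.

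Choose $v_i\in\{i\}\times\Z$ with $p_i\in\hat\gamma+v_i$. Then
\[
\gamma_i\subseteq\hat\gamma+v_i+\{0,e_2\},\qquad \hat\gamma+v_i\subseteq\gamma_i+\{0,-e_2\}.
\]
Let $I_a$ be the projection of the segment $[v_0,v_1]$ to the vertical axis. It is within Hausdorff distance $1$ of $[v_0,v_1]$. Both $a\hat\gamma+v_0$ and $a\hat\gamma+v_1$ lie in $\conv(aY)+[-e_2,e_2]$. By convexity, the first relation of \eqref{eq:Ia} follows.

Let $J$ be the part of $Y_0$ from $p_0$ to $p_1$. Let $\Lambda$ be the loop which follows $J$ and $\gamma_1$, and then $J+e_2$ and $\gamma_0$ backwards. It need not be simple. By the above, $a\Lambda\lesssim aY$. The set $bJ$ has diameter at most $\sqrt2$ and meets $b\gamma_0$, so $b\Lambda\lesssim b\hat\gamma+I_a$.

Take $x\in\Sigma$. We claim that some point $x+me_2$ lies on $\Lambda$ or in a bounded component of its complement. Otherwise all the loops $\Lambda+me_2$ have winding number $0$ around $x$. But their sum over $|m|\le N$ is a cycle made of a long arc of $\gamma$, a long arc of $\gamma+e_1$, and two translates of $J$, one far above $x$ and one far below. Since $x$ lies between $\gamma$ and $\gamma+e_1$, this cycle has winding number $\pm1$ around $x$ when $N$ is large. This proves the claim.

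The maps $a$ and $b$ are homeomorphisms of the plane. So they send the point $x+me_2$ of the claim into $\conv a\Lambda$ and $\conv b\Lambda$ respectively. As $a-b$ is $\Z^2$-periodic,
\[
a(x)-b(x)\in\conv a\Lambda-\conv b\Lambda.
\]
By continuity and periodicity this holds for every $x\in\R^2$. The second relation of \eqref{eq:Ia} follows.

\medskip
\noindent\emph{Step 3: conclusion.}
Exchanging $(a,Y)$ and $(b,X')$ in Step 2 gives a vertical segment $I_b$ with
\[
b\hat\gamma+I_b\lesssim bX'\qquad\text{and}\qquad -K\lesssim bX'-(a\hat\gamma+I_b).
\]
If $I_a$ is not longer than $I_b$, then $b\hat\gamma+I_a\lesssim bX'$, and so $K\lesssim aY-bX'$. Otherwise $a\hat\gamma+I_b\lesssim aY$, and so $-K\lesssim bX'-aY$, which is the same conclusion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reverse}]
Let $L\geq 1$ be a constant, to be chosen large in terms of $\Xi$. If $t\le2L$ or $t'\le2L$, the proposition follows from \eqref{eq:ends} and the Lipschitz property. So we assume that $t+L$ and $t'+L$ are both less than $\ell(g)-L$. The function
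\[
\delta=\sigma_g(t+L)+\check\sigma_{g^{-1}}(t'+L)-\sigma(K(g))
\]
has mean $2L$. Hence there is $\xi\in\Xi$ with $\delta(\xi)+\delta(-\xi)\ge4L$.

The integer translates of $D_\xi$ cover the plane, so $gD_\xi$ and $g^{-1}D_\xi$ have size $\ell(g)+O(1)$. If $L$ is large, shrinking $D_\xi$ towards its centre gives pieces $X,Y$ in the interior of $D_\xi$ with
\[
W(gY)=t+L,\qquad W(g^{-1}X)=t'+L.
\]
The width of a set $E$ in the direction $\xi$ is $\sigma(E)(\xi)+\sigma(E)(-\xi)$. By Lemma~\ref{lem:pieces}, the sum of the widths of $gY$ and $g^{-1}X$ in this direction exceeds the width of $K(g)$ by at least $4L-O(1)$. The implied constant does not depend on $L$, and we fix $L$ so that the excess is at least $10$.

The horizontal width of $A_\xi^{-1}E$ is the width of $E$ in the direction $\xi$, multiplied by the length of a primitive integer vector. So Lemma~\ref{lem:inclusion} applies to $A_\xi^{-1}gA_\xi$, $A_\xi^{-1}X$ and $A_\xi^{-1}Y$. It shows that $K(g)$ lies in an $O(1)$-neighbourhood of a translate of $\conv(gY-g^{-1}X)$. This last set has size $\ell(g)+2L$. By \eqref{eq:nested} and Lemma~\ref{lem:pieces},
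\[
\sigma(K(g))=\sigma(gY)+\check\sigma(g^{-1}X)+O(1)=\sigma_g(t)+\check\sigma_{g^{-1}}(t')+O(1).\qedhere
\]
\end{proof}

\section{Generic generalized rotation sets in the Anosov--Katok class}\label{sec:generic}

\subsection{Products of shears}

An \emph{integer zonogon} is a set $\sum_{i=1}^k[-v_i,v_i]$ with $v_i\in\Z^2\setminus\{0\}$. Integer zonogons divided by their diameters are dense in $\Hs$.

Fix $\theta=(\theta_1,\theta_2)$ with $1,\theta_1,\theta_2$ linearly independent over $\Q$. Fix a smooth $1$-periodic function $\phi:\R\to[0,1]$ which equals $0$ near $0$ and equals $1$ near $1/2$. For $v\in\Z^2\setminus\{0\}$ and a positive integer $q$, put
\[
S_{v,q}(x)=x+\phi\big(q\det(v,x)\big)\,v.
\]
This is an area-preserving diffeomorphism in $G$. It commutes with the translations by $\frac1q\Z^2$, and $K(S_{v,q})\subseteq[0,v]$.

\begin{lemma}\label{lem:shears}
Let $v_1,v_2,\dots\in\Z^2\setminus\{0\}$, and put $Z_k=\sum_{i\le k}[-v_i,v_i]$. One can choose $q_1,q_2,\dots$ successively so that the maps $H_k=S_{v_1,q_1}\circ\dots\circ S_{v_k,q_k}$ satisfy
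\[
K(H_k)=\sum_{i\le k}[0,v_i],\qquad K(H_kR_\theta H_k^{-1})=\theta+Z_k.
\]
At step $k$, the integer $q_k$ can be taken to be a multiple of any given positive integer.
\end{lemma}

\begin{proof}
The first inclusion $\subseteq$ holds for any choice. So does the second, since the displacement vectors of $H_kR_\theta H_k^{-1}$ are the vectors $H_k(x+\theta)-H_k(x)$.

For $\varepsilon\in\{0,1\}^k$, let $U_\varepsilon$ be the interior of the set of points $x$ such that, for all $i\le k$,
\[
\phi\big(q_i\det(v_i,x)\big)=\varepsilon_i,\qquad \phi\big(q_i\det(v_i,x+\theta)\big)=1-\varepsilon_i.
\]
Suppose that the sets of step $k-1$ are non-empty. If $q_k$ is large, then $q_k\det(v_k,\cdot)$ takes every value modulo $1$ on each of them. Since $\det(v_k,\theta)$ is irrational, we can also make $q_k\det(v_k,\theta)$ as close to $1/2$ modulo $1$ as we like, with $q_k$ a multiple of the given integer. Then the sets of step $k$ are non-empty.

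For $x\in U_\varepsilon$, each shear moves the points of $x+\Z^2$ and of $x+\theta+\Z^2$ by integer vectors. Therefore
\[
H_k(x)-x=\sum_{i\le k}\varepsilon_iv_i,\qquad H_k(x+\theta)-H_k(x)=\theta+\sum_{i\le k}(1-2\varepsilon_i)v_i.
\]
So all the vertices of both polygons are displacement vectors.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

If $f$ is a pseudo-rotation, Theorem~\ref{thm:C} says that each $\tilde f^n(D)$ is within distance $C$ of a point-symmetric convex set. If $f\in\AK$, then $f$ is a uniform limit of pseudo-rotations. As $C$ is an absolute constant, the same statement holds for $f$ with $C+1$ in place of $C$. Dividing by the diameter and passing to the limit proves the first assertion.

For the second assertion, let $\Gamma$ be a point-symmetric compact convex set of diameter $1$ containing the origin, and let $\varepsilon>0$. Let $P(\Gamma,\varepsilon)$ be the set of $f\in\AK$ such that, for some $n\ge1$,
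\[
\diam\tilde f^n(D)>1/\varepsilon\qquad\text{and}\qquad d_H(\Gamma_n(f),\Gamma)<\varepsilon.
\]
This set is open, and it suffices to prove that it is dense. Indeed, we can then intersect these sets over a countable dense family of $\Gamma$ and over $\varepsilon=1,\frac12,\frac13,\dots$. Any map in the intersection has every $\Gamma$ as a generalized rotation set.

Smooth conjugates of rational translations are dense in $\AK$. By composing the conjugacy with a linear automorphism, we can write a lift of any of them as $gR_\alpha g^{-1}$, with $g\in G$ a diffeomorphism and $\alpha\in\frac1q\Z^2$ for some $q$.

Choose an integer zonogon $Z$ and $z\in Z$ such that $(Z-z)/\diam Z$ is within $\varepsilon/2$ of $\Gamma$. Multiplying both by an integer, we can make $\diam Z$ as large as we want. Lemma~\ref{lem:shears} gives an area-preserving diffeomorphism $H\in G$, commuting with $R_\alpha$, such that $F=HR_\theta H^{-1}$ satisfies $K(F)=\theta+Z$. By \eqref{eq:MZ}, there is a point $y$ with $|F(y)-y-\theta-z|\le5$. Conjugating $H$ by a translation, we may assume that $y=g^{-1}(\tilde x_0)$.

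The maps
\[
f_n=gHR_{\alpha+\theta/n}H^{-1}g^{-1}
\]
converge to $gR_\alpha g^{-1}$ in the $C^\infty$ topology. When $q$ divides $n$, we have $f_n^{\,n}=gFg^{-1}+n\alpha$. The displacement of $gFg^{-1}$ at a point $x$ differs from that of $F$ at $g^{-1}(x)$ by at most $2\sup|g-\mathrm{Id}|$. By \eqref{eq:MZ}, the Hausdorff distance between $f_n^{\,n}(D)-f_n^{\,n}(\tilde x_0)$ and $Z-z$ is therefore bounded in terms of $g$ alone. If $\diam Z$ was chosen large enough, these $f_n$ are lifts of elements of $P(\Gamma,\varepsilon)$. This proves density.

Since $H$ preserves area, the same proof works in $\AKm$.\qed

\section{Families of generalized rotation sets}\label{sec:families}

We now prove Theorem~\ref{thm:B}. Our estimates concern finitely many directions at a time, so we first explain how to recover a family from its shapes. For a set of directions $\Xi$, define a continuous map $\pi_\Xi:\Hs\to\R^\Xi$ by $\pi_\Xi(\Gamma)=\sigma(\Gamma)/W(\Gamma)$.

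\begin{lemma}\label{lem:separate}
Two disjoint compact subsets of $\Hs$ have disjoint images under some $\pi_\Xi$.
\end{lemma}

\begin{proof}
For $\Gamma\in\Hs$ we have $\sigma(\Gamma)=s_\Gamma|_\Xi$. Two distinct elements of $\Hs$ have non-proportional support functions, and this can be seen on two rational directions. Every $\pi_\Xi$ for which $\Xi$ contains these directions separates the two elements, and also all nearby pairs. We conclude by compactness of the product of the two subsets.
\end{proof}

Let $f$ be a pseudo-rotation with lift $g$. A diagonal argument shows that $\mathcal S(f)$ is closed, hence compact. By \eqref{eq:MZ}, the set $\pi_\Xi(\mathcal S(f))$ consists of the limit values of
\begin{equation}\label{eq:normalized}
\sigma(K(g^n))/\ell(g^n)
\end{equation}
along sequences with $\ell(g^n)\to\infty$.

\subsection{The family is connected}

We may assume that $\mathcal S(f)$ is non-empty. Fix $\Xi$. The sequence $\ell(g^n)$ is unbounded, so there are arbitrarily large $N$ with $\ell(g^N)\ge\ell(g^j)$ for all $0\le j\le N$. For such an $N$ and $0\le n\le N$,
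\[
(g^n|g^N)=(g^{-n}|g^{-N})=\tfrac12\big(\ell(g^n)+\ell(g^N)-\ell(g^{N-n})\big)\ge\tfrac12\ell(g^n).
\]
Propositions \ref{prop:tripod} and \ref{prop:reverse} then give
\[
\sigma(K(g^n))=\sigma_{g^N}\big(\tfrac12\ell(g^n)\big)+\check\sigma_{g^{-N}}\big(\tfrac12\ell(g^n)\big)+O(1).
\]
Given $n,m\ge0$, we use one $N$ for both. As profiles are Lipschitz,
\begin{equation}\label{eq:onecurve}
\sigma(K(g^n))=\sigma(K(g^m))+O\big(1+|\ell(g^n)-\ell(g^m)|\big).
\end{equation}

Let $n_j$ be the first integer $n\ge0$ with $\ell(g^n)\ge j$. Then $j\le\ell(g^{n_j})\le j+\ell(g)$. By \eqref{eq:onecurve}, every limit value of \eqref{eq:normalized} is a limit value along $(n_j)$, and the distance between consecutive terms along $(n_j)$ tends to $0$. A bounded sequence in $\R^\Xi$ whose steps tend to $0$ has a connected set of limit values. So $\pi_\Xi(\mathcal S(f))$ is connected for every $\Xi$. By Lemma~\ref{lem:separate}, $\mathcal S(f)$ is connected.

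\subsection{Realization of a compact connected family}

The empty family is realized by a translation. Let $\mathcal C\subseteq\Hs$ be non-empty, compact and connected. We first choose the directions of the shears.

\begin{lemma}\label{lem:vectors}
There are $v_1,v_2,\dots\in\Z^2\setminus\{0\}$ such that the zonogons $Z_r=\sum_{i\le r}[-v_i,v_i]$ satisfy $|v_r|/\diam Z_r\to0$, and $\mathcal C$ is the set of limit values of $Z_r/\diam Z_r$.
\end{lemma}

\begin{proof}
For each $j$ there is a finite chain in $\mathcal C$, with steps smaller than $1/j$, which is $1/j$-dense in $\mathcal C$ and starts and ends at a fixed element. Concatenating these chains and approximating their terms, we obtain integer zonogons $Q_k$ with the following property. The sequence $\hat Q_k=Q_k/\diam Q_k$ has limit set $\mathcal C$, and $d_H(\hat Q_k,\hat Q_{k+1})\to0$.

Choose positive integers $N_k$ successively so that
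\[
N_k\diam Q_k\ge k\diam\Big(Q_{k+1}+\sum_{j<k}N_jQ_j\Big).
\]
Define $(v_i)$ by repeating the list of generators of $Q_1$ exactly $N_1$ times, then that of $Q_2$ exactly $N_2$ times, and so on. If $r$ belongs to block number $k+1$, then
\[
Z_r=N_kQ_k+nQ_{k+1}+E,
\]
where $n\ge0$ and $E$ is symmetric about the origin, with $\diam E\le\frac1kN_k\diam Q_k$. Hence the distance from $Z_r/\diam Z_r$ to $\hat Q_k$ tends to $0$, and $|v_r|\le\frac1k\diam Z_r$.
\end{proof}

\noindent\emph{Construction of the map.}
We apply Lemma~\ref{lem:shears} to these vectors. At the same time we choose vectors $\alpha_k\in\Q^2$ and positive integers $n_k,m_k$, and we put $g_k=H_kR_{\alpha_k}H_k^{-1}$. Start with $H_0=\mathrm{Id}$, $\alpha_0=0$ and $m_0=1$.

At step $k$, take $q_k$ with $q_k\alpha_{k-1}\in\Z^2$, so that $H_kR_{\alpha_{k-1}}H_k^{-1}=g_{k-1}$. Take a large multiple $n_k$ of $q_k$, and then a rational vector $\alpha_k$ very close to $\alpha_{k-1}+\theta/n_k$. In this way we can ensure that:
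\begin{itemize}
\item $g_k$ is $2^{-k}$-close to $g_{k-1}$, for a complete metric defining the $C^\infty$ topology;
\item $\sup|g_k^n-g_{k-1}^n|\le2^{-k}$ for $0\le n\le m_{k-1}$;
\item $\diam K(g_k^{n_k})\ge\diam Z_k-1$.
\end{itemize}
The last condition holds because $n_k\alpha_k$ is very close to $\theta$ modulo $\Z^2$. Finally, choose $m_k>\max(n_k,m_{k-1})$ with $m_k\alpha_k\in\Z^2$.

The maps $g_k$ converge to a lift $g$ of some $f\in\AKm$, and $\sup|g^n-g_k^n|\le1$ for $0\le n\le m_k$. Since $g_k^{m_k}$ is a translation, $\diam K(g^{m_k})\le2$. So $f$ is a pseudo-rotation. Moreover $\diam K(g^{n_k})\to\infty$.

\medskip
\noindent\emph{The shapes of all iterates.}
Fix $\Xi$, and put $\tau_r=\ell(H_r)=\frac12W(Z_r)$. For $r\le k$ we have $\ell(H_r^{-1}H_k)\le\tau_k-\tau_r$, and so $(H_r|H_k)=\tau_r$. By Proposition~\ref{prop:tripod} and \eqref{eq:ends},
\begin{equation}\label{eq:Hk}
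\sigma_{H_k}(\tau_r)=\tfrac12\sigma(Z_r)+O(1).
\end{equation}
Let $F=H_kR_\beta H_k^{-1}$, where $\beta\in\R^2$ is arbitrary. Apply \eqref{eq:product} to the two factors $H_kR_\beta$ and $H_k^{-1}$. Both have $\ell=\tau_k$, so $t_1=t_3=\frac12\ell(F)\le\tau_k$. Also $(H_kR_\beta\,|\,H_k)=\tau_k$. With Proposition~\ref{prop:tripod}, this gives
\[
\sigma(K(F))=\sigma_{H_k}\big(\tfrac12\ell(F)\big)+\check\sigma_{H_k}\big(\tfrac12\ell(F)\big)+O(1).
\]
We now use \eqref{eq:Hk}, the Lipschitz property, and the fact that $\sigma(Z_r)$ is even. Taking $F=g_k^n$ with $k$ large, we get, for all $n$ and $r$,
\begin{equation}\label{eq:final}
\sigma(K(g^n))=\sigma(Z_r)+O\big(1+|\ell(g^n)-W(Z_r)|\big).
\end{equation}

The sequence $\ell(g^n)$ is unbounded and has bounded steps. The sequence $W(Z_r)$ increases to infinity, with steps $o(W(Z_r))$. So every large term of either sequence is approximated by a term of the other, with relative error tending to $0$. By \eqref{eq:final}, the limit values of \eqref{eq:normalized} are exactly those of $\sigma(Z_r)/W(Z_r)$. In other words, $\pi_\Xi(\mathcal S(f))=\pi_\Xi(\mathcal C)$.

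This holds for every $\Xi$, and both families are compact. Lemma~\ref{lem:separate} shows that $\mathcal S(f)=\mathcal C$, which completes the proof of Theorem~\ref{thm:B}.\qed

\end{document}
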